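\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The High-SNR Capacity of Random Pseudodifferential Operators with a Bandlimited Kohn-Nirenberg Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mobile radio channel is commonly modelled by a pseudodifferential operator whose symbol is a bandlimited stationary Gaussian field, unknown at both ends of the link. We determine the order of growth of its capacity for inputs of fixed bandwidth. If the scattering function is supported on a bounded Lipschitz domain and bounded below there, then the capacity at signal-to-noise ratio $\rho$ has the exact order $\sqrt{\log\rho\,\log\log\rho}$, however small the domain is. This refutes the logarithmic growth predicted by the diagonal approximation of the channel matrix. For an exponential delay profile the exact order is $\sqrt{\log\rho}$.
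\end{abstract}

\section{Introduction}
\label{sec:intro}

The receiver of a mobile radio link faces two unknowns at once: the data, and the operator that has distorted them. Time-frequency analysis describes this operator as a pseudodifferential operator with a bandlimited symbol, and multicarrier systems represent it by its matrix with respect to a Gabor system. Gr\"ochenig and Pauwels \cite{GP} recovered the symbol from the diagonal of this matrix. They also examined the customary assumption that the matrix is diagonal, and showed that for a redundant Gabor frame only the zero operator satisfies it.

In an actual transmission the diagonal is not given. It has to be estimated along with the data, in the presence of noise and of the off-diagonal entries. In this paper we study what this costs. How much information can be sent through a pseudodifferential operator whose symbol nobody knows? Does the diagonal model give the right answer when the noise is small?

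We use the standard statistical model, Bello's wide-sense stationary channel with uncorrelated scattering (WSSUS) \cite{Bello}, with Gaussian statistics. Write $\pi(\tau,\nu)f(t)=e^{2\pi i\nu t}f(t-\tau)$. Let $S\ge0$ be a function on $\RR^2$ with integral one, and let $B$ be complex white noise on $\RR^2$. The channel is the random operator
$$
Hf=\iint \pi(\tau,\nu)f\,\sqrt{S(\tau,\nu)}\;dB(\tau,\nu).
$$
Here $\tau$ is the delay, $\nu$ is the Doppler shift, and $S$ is called the \emph{scattering function}. The Kohn-Nirenberg symbol of $H$ is a stationary Gaussian field, and it is bandlimited exactly when $S$ has compact support.

Fix a bandwidth $W>0$. A random signal $f\in L^2(\RR)$ is \emph{admissible} for the duration $T$ and the signal-to-noise ratio (SNR) $\rho$ if
$$
\supp\hat f\subseteq[0,W]\qquad\text{and}\qquad \EE\|f\|^2\le\rho T .
$$
The receiver observes $Hf+w$ on $[0,T]$, where $w$ is white noise and $f,H,w$ are independent. The \emph{noncoherent capacity}, in nats per unit time, is
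\begin{equation}\label{eq:cap}
\cC(\rho)=\limsup_{T\to\infty}\frac1T\,\sup_{f\text{ admissible}} I\big(f;(Hf+w)|_{[0,T]}\big),
\end{equation}
where $I$ denotes mutual information. Our main result gives its order of growth. We write $\asymp$ if the quotient of the two sides stays between two positive constants as $\rho\to\infty$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\RR^2$ be a bounded open set with Lipschitz boundary. Assume that $S=0$ outside $\Omega$ and $\inf_\Omega S>0$. Then, for every $W>0$,
$$
\cC(\rho)\asymp\sqrt{\log\rho\,\log\log\rho}\, .
$$
If $\Omega=(0,a)\times(0,b)$, then all limit points of
$$
\frac{\cC(\rho)}{\sqrt{(1+W/b)\log\rho\,\log\log\rho}}\qquad(\rho\to\infty)
$$
lie between $W/6$ and $5(W+b)$.
\end{theorem}

The area of $\Omega$ has no influence on the order of growth. For a rectangle and $W\ge b$, the theorem also determines the leading coefficient up to an absolute factor. It is of size $W^{3/2}b^{-1/2}$, whatever the delay spread $a$.

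This is not what the simplified models predict. If the off-diagonal entries of the channel matrix are discarded, as in \cite{DSBS,DMBSS}, and $\Omega$ is small, then every subcarrier becomes a flat fading channel whose spectrum has a gap. By a theorem of Lapidoth \cite{Lap}, such a channel supports rates proportional to $\log\rho$. Logarithmic rates are also obtained for block models with finitely many channel coefficients \cite{KS,DKDRM}. At the other extreme, discrete-time channels whose fading cannot be predicted perfectly have at most double-logarithmic capacity \cite{LM,KL}.

The closest work on the continuous-time channel with bandlimited input is that of Durisi, Morgenshtern and B\"olcskei \cite{DMB}. They proved a lower bound that is close to the capacity without fading over the practical range of SNR. They noted that the role of the off-diagonal terms at high SNR was unclear, and they expected logarithmic growth when $S$ has compact support of small area. Theorem~\ref{thm:main} shows that this expectation fails as $\rho\to\infty$. There is no conflict with the identifiability of operators whose spreading support has area less than one \cite{PW}, because identification uses a probing signal of unlimited bandwidth.

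We prove two further versions of the theorem. The first shows that the failure of logarithmic growth requires no regularity of $S$.

\begin{theorem}\label{thm:general}
Let $S$ be supported in $[0,a]\times[0,b]$, and assume that $\int S(\tau,\nu)\,d\tau>0$ for almost every $\nu\in[0,b]$. Then $\cC(\rho)=o(\log\rho)$.
\end{theorem}

The second version allows unbounded delays. With $\gamma=1$ it covers the familiar combination of an exponential delay profile with the Jakes Doppler spectrum.

\begin{theorem}\label{thm:exp}
Let $0<\gamma\le1$ and $p(\tau)=e^{-(\tau/a)^\gamma}\one_{[0,\infty)}(\tau)$. Assume that
$$
c\,p(\tau)\one_{[0,b]}(\nu)\le S(\tau,\nu)\le p(\tau)q(\nu)
$$
for some $c>0$ and some integrable $q$ supported in $[0,b]$. Then $\cC(\rho)\asymp(\log\rho)^{\gamma/(1+\gamma)}$.
\end{theorem}

The upper bounds rest on an entropy inequality for arbitrary random vectors (Proposition~\ref{prop:pred}). It bounds the entropy of a signal by a determinant formed from its own time-frequency shifts. For the output $Hf$ these shifts are covered by a slightly larger scattering function. Consequently the output is only a little harder to predict without knowledge of $f$ than with it. The proof uses an auxiliary output density, as in the duality method of \cite{LM}, and this density is a mixture of linear predictors, as in universal prediction \cite{MF}.

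The lower bounds use inputs whose power spectrum falls like $e^{-\lambda\omega}$, with $\lambda$ of order $\log\rho$. At a given output frequency the largest Doppler shifts then dominate, so the effective Doppler spread shrinks to about $1/\lambda$. In the setting of Theorem~\ref{thm:main}, only about $u^2/(\lambda\log u)$ channel parameters per unit time are visible at relative precision $e^{-u}$. The receiver can afford to learn them until this number is comparable to $W$, that is, up to $u\asymp\sqrt{\log\rho\log\log\rho}$.

Section~\ref{sec:prelim} collects the tools and replaces the channel by a periodic one. Section~\ref{sec:upper} contains the entropy inequality and the upper bounds, and Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\rho$ is large and
$$
L=\log\rho,\qquad \kappa=\log L .
$$
We let $T\to\infty$ before $\rho\to\infty$. The constants $C,c>0$ are independent of $\rho$, of $T$ and of the input. Gaussian variables are complex, centered and circularly symmetric. We write $h$ for differential entropy, $z\otimes z$ for the operator $v\mapsto\langle v,z\rangle z$, and $1$ for the identity operator. A translation of $S$ does not change the capacity. We therefore take $[0,b]$ to be the smallest interval that contains all Doppler shifts.

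For positive trace class operators $A\le A'$ and $R$ we have
\begin{equation}\label{eq:submod}
\log\det(1+A'+R)-\log\det(1+A')\le\log\det(1+A+R)-\log\det(1+A)\le\tr R ,
\end{equation}
because the middle term equals $\int_0^1\tr\big((1+A+tR)^{-1}R\big)\,dt$.

For a random vector $Z$ in a Hilbert space and independent white noise $w$, put $J(Z)=I(Z;Z+w)$. We use the following standard facts (see \cite{CT}). The functional $J$ does not increase under linear contractions or under conditioning, $J((Z_1,Z_2))\le J(Z_1)+J(Z_2)$, and
$$
J(Z)\le\log\det(1+\EE\, Z\otimes Z)\le\EE\|Z\|^2 .
$$
The first inequality is an equality if $Z$ is Gaussian. If $w$ is independent of $(f,Z)$, then
\begin{equation}\label{eq:chain}
I(f;Z+w)=J(Z)-J(Z\,|\,f).
\end{equation}
For $t>0$, any $Z'$ is the image of $\big(Z,\sqrt t\,Z,\sqrt{1+1/t}\,(Z'-Z)\big)$ under a linear contraction. Hence $J(Z')\le J(Z)+t\,\EE\|Z\|^2+(1+1/t)\,\EE\|Z'-Z\|^2$, and the same holds conditionally on $f$. It follows that
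\begin{equation}\label{eq:cont}
\EE\|Z\|^2=O(T),\quad \EE\|Z-Z'\|^2=o(T)\quad\Longrightarrow\quad I(f;Z+w)-I(f;Z'+w)=o(T).
\end{equation}

We now define the \emph{periodic channel} with period $T$. A finitely supported sequence $x\in\ell^2(\ZZ)$ represents the function $T^{-1/2}\sum_kx_ke^{2\pi ikt/T}$. In these coordinates $\pi(\tau,d/T)$ becomes $U^dE_\tau$, where
$$
(Ux)_k=x_{k-1},\qquad (E_\tau x)_k=e^{-2\pi i\tau k/T}x_k .
$$
Let $D=\lfloor bT\rfloor$ and $S_d(\tau)=\int_{d/T}^{(d+1)/T}S(\tau,\nu)\,d\nu$. With independent white noises $B_d$ on $\RR$, set
$$
H_T=\sum_{d=0}^DU^d\int E_\tau\sqrt{S_d(\tau)}\;dB_d(\tau).
$$
For an integrable weight $\mu\ge0$ on $\RR^2$ whose support is bounded in $\nu$, put
$$
\Sigma_x[\mu]=\iint (U^{\lfloor\nu T\rfloor}E_\tau x)\otimes(U^{\lfloor\nu T\rfloor}E_\tau x)\,\mu(\tau,\nu)\,d\tau d\nu,
\qquad \Gamma[\mu]=\log\det(1+\Sigma_x[\mu]).
$$
Given $x$, the vector $H_Tx$ is Gaussian with covariance $\Sigma_x[S]$. The operators $U$ and $E_\tau$ commute up to a phase. Therefore $\Gamma$ is invariant under translations of $\mu$ by vectors in $\RR\times T^{-1}\ZZ$. For the same reason, $I(x;H_Tx+w)$ is unchanged when $x$ is replaced by $Ux$, so the position of the input band is irrelevant.

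\begin{lemma}\label{lem:periodic}
Fix $\rho$ and $0<\varepsilon<W/2$, and let $T'=T+4\sqrt T$. The following statements hold with error terms that are uniform in the input.

(i) For every admissible $f$ there is a random $x$, supported in $-\varepsilon\le k/T'\le W+\varepsilon$, such that $\EE\|x\|^2\le\rho T$ and
$$
I\big(f;(Hf+w)|_{[0,T]}\big)\le I(x;H_{T'}x+w)+o(T).
$$

(ii) Let $x$ have independent centered entries, be supported in $\varepsilon\le k/T'\le W-\varepsilon$, and satisfy $\EE\|x\|^2\le\rho T$. Then there is an admissible $f$ such that
$$
I\big(f;(Hf+w)|_{[0,T]}\big)\ge I(x;H_{T'}x+w)-o(T).
$$
\end{lemma}

\begin{proof}
Put $I_1=[-\sqrt T,T+\sqrt T]$ and $I_2=[-2\sqrt T,T+2\sqrt T]$, so that $|I_2|=T'$. Each part of the lemma involves two nested frequency bands. Choose a Schwartz function $g$ with $0\le\hat g\le1$ such that $\hat g=1$ on the smaller band and $\hat g=0$ outside the larger one.

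In (i), let $F$ be the convolution of $g$ with the periodic extension of $f|_{I_2}$, and let $x$ be the coefficient sequence of $F$. Then $\|x\|\le\|f\|$. In (ii), let $F$ be the periodic function with coefficients $x$, and let $f=g*(\one_{I_2}F)$. Then $\|f\|\le\|x\|$. In both cases $f-F=g*r$, where $r$ vanishes on $I_2$ and has $L^2$-norm at most $2\max(\|f\|,\|x\|)$ on every interval of length $T'$. Hence
\begin{equation}\label{eq:fF}
\EE\|f-F\|^2_{L^2(I_1)}\le4\rho T\Big(\int_{|s|\ge\sqrt T}|g(s)|\,ds\Big)^2=o(T).
\end{equation}

Next we couple the two channels. With $S_d$ formed for the period $T'$, let
$$
\chi(\tau,u)=\int\sqrt{S(\tau,\nu)}\,e^{2\pi i\nu u}\,d\nu,\qquad
\chi'(\tau,u)=\frac1{\sqrt{T'}}\sum_d\sqrt{S_d(\tau)}\,e^{2\pi idu/T'} .
$$
The function $\chi$ has norm one in $L^2(\RR^2)$, and $\chi'$ has norm one over each period in $u$. Since $T'S_{\lfloor\nu T'\rfloor}(\tau)\to S(\tau,\nu)$ in $L^1$, the square roots converge in $L^2$. Thus $\chi'\to\chi$ in $L^2$ on compact sets. As the norms are equal, $\chi'-\chi$ tends to zero in $L^2$ on the square $|\tau|,|u|\le\sqrt T$. Moreover, the norms of $\chi$ and of one period of $\chi'$ outside this square tend to zero.

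For a white noise $\tilde B$ on $\RR^2$, define
\begin{align*}
Z(t)&=\iint\chi(\tau,t-s)f(t-\tau)\,d\tilde B(\tau,s),\\
Z'(t)&=\iint\one_{I_2}(s)\chi'(\tau,t-s)F(t-\tau)\,d\tilde B(\tau,s).
\end{align*}
Given the input, $Z$ has the law of $Hf$, and the coefficient sequence of $Z'$ has the law of $H_{T'}x$. We compute $\EE|Z(t)-Z'(t)|^2$ by the isometry of the white noise integral and split it according to whether $(\tau,t-s)$ lies in the square. Together with \eqref{eq:fF} this gives $\EE\|Z-Z'\|_{L^2[0,T]}^2=o(T)$.

Now (i) follows from \eqref{eq:cont}, since observing a full period can only increase the information. In (ii) the function $\EE|Z'(t)|^2$ is constant. So $Z'$ has mean energy $o(T)$ on $I_2\setminus[0,T]$, and \eqref{eq:cont} applies again.
\end{proof}

\section{Upper Bounds}
\label{sec:upper}

We begin with the entropy inequality, which does not refer to a channel. Regard $\CC^N$ as the space of sequences in $\ell^2(\ZZ)$ that are supported in $\{0,\dots,N-1\}$. Let $M$ be the diagonal matrix with entries $\zeta(k/N)$, where
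$$
\zeta(t)=6t\qquad\text{or}\qquad\zeta(t)=e^{-2\pi it}.
$$
Both choices satisfy
\begin{equation}\label{eq:potential}
\int_0^1\log|\zeta(t)-z|\,dt\ge0\qquad\text{for all }z\in\CC .
\end{equation}
Indeed, the minimum of the left side is $\log3-1$ in the first case and $0$ in the second.

Let $0=\psi_0\le\psi_1\le\cdots$ satisfy $\sum_je^{-\psi_j}\|\zeta\|_\infty^{2j}<\infty$, and let $0<\theta<1$. For $u>0$ and $y\in\CC^N$ define
$$
\Phi(u)=\sum_{j\ge0}(u-\psi_j)_+,\qquad
\widehat\Sigma(y)=\frac1N\sum_{0\le d<\theta N}\ \sum_{j\ge0}e^{-\psi_j}\,(U^dM^jy)\otimes(U^dM^jy).
$$
One may think of $\widehat\Sigma(y)$ as a covariance matrix estimated from the single sample $y$.

\begin{proposition}\label{prop:pred}
Let $A\ge1$, and let $u_*>0$ satisfy $\int_{u_*}^\infty du/\Phi(u)<\theta$. If $N$ is sufficiently large in terms of $A$, $u_*$, $\theta$ and $(\psi_j)$, then every random vector $y\in\CC^N$ that has a density and satisfies $\EE\|y\|^2\le AN$ obeys
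$$
h(y)\le\EE\log\det\big(1+\widehat\Sigma(y)\big)+(u_*+5)N .
$$
\end{proposition}

\begin{proof}
We construct a probability density $Q$ on $\CC^N$ and use $h(y)\le-\EE\log Q(y)$.

Let $m=\lfloor N^{1/3}\rfloor$ and $D'=\lceil\theta N\rceil$. Order the pairs $i=(d,j)$ with $0\le d<D'$ and $0\le j\le m$ lexicographically, and put $V_i=N^{-1/2}e^{-\psi_j/2}U^dM^j$. For $y\in\CC^N$ set
$$
R_i=\sum_{i'<i}V_{i'}y\otimes V_{i'}y,\qquad G_i=\log\det(1+R_i),\qquad r_i=\langle(1+R_i)^{-1}V_iy,V_iy\rangle .
$$
Adding the $i$-th term to $R_i$ increases $G_i$ by $s_i=\log(1+r_i)$. The final value $G=\sum_is_i$ is at most $\log\det(1+\widehat\Sigma(y))$.

\emph{Step 1: a determinant bound.} For $i=(d,j)$, an integer $t\ge0$ and complex numbers $g_{i'}$, consider the operator
$$
K=\sqrt N\,e^{-t/2}V_i+\sum_{i'<i}g_{i'}V_{i'}:\ \CC^N\to\ell^2(\ZZ).
$$
We claim that, uniformly in $i$, $t$ and $g$,
\begin{equation}\label{eq:det}
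\log\det(K^*K+A^{-1})\ge-N(t+\psi_j)-o(N).
\end{equation}
The rows $d,\dots,d+N-1$ of $K$ form a triangular matrix. Its diagonal entries are $e^{-(t+\psi_j)/2}P(\zeta(k/N))$, where $P$ is a monic polynomial of degree $j$. Let $X$ be the set of those $k$ for which $\zeta(k/N)$ lies within $1/N$ of a zero of $P$. The points $\zeta(k/N)$ are at least $4/N$ apart, so $|X|\le m$. We stack $K$ on top of $A^{-1/2}\,1$ and keep a single triangular minor in the Cauchy-Binet formula. This gives
$$
\det(K^*K+A^{-1})\ge A^{-m}e^{-N(t+\psi_j)}\prod_{k\notin X}|P(\zeta(k/N))|^2 .
$$
For each zero $z$ of $P$, the function $\log\max(|\zeta(\cdot)-z|,1/N)$ has total variation $O(\log N)$ on $[0,1]$, uniformly in $z$. Its integral is nonnegative by \eqref{eq:potential}. Comparing the integral with a Riemann sum and removing at most $m$ terms, we obtain
$$
\sum_{k\notin X}\log|\zeta(k/N)-z|\ge-O(m\log N).
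$$
There are at most $m$ zeros, and $m^2\log N=o(N)$. This proves \eqref{eq:det}.

\emph{Step 2: the density.} Let the $g_{i'}$ be independent standard Gaussian variables, and put
$$
Q_{i,t}(y)=\EE_g\Big[\pi^{-N}\det(K^*K+A^{-1})\,e^{-\|Ky\|^2-\|y\|^2/A}\Big],\qquad
Q=\frac1{D'(m+1)}\sum_{i,t}2^{-t-1}Q_{i,t}.
$$
These are mixtures of Gaussian probability densities. A Gaussian integration gives
$$
\EE_g\,e^{-\|Ky\|^2}=\exp(-G_i-Ne^{-t}r_i).
$$
Given $y$ and $i$, we keep only the term of $Q$ with this $i$ and with $t=\lceil s_i\rceil$. Then $e^{-t}r_i\le1$. Also $s_i\le\log(1+C_0\|y\|^2/N)$, where $C_0=\sup_je^{-\psi_j}\|\zeta\|_\infty^{2j}$. With \eqref{eq:det} we find that, for every $y$ and every $i=(d,j)$,
\begin{equation}\label{eq:everyi}
-\log Q(y)\le G_i+N(s_i+\psi_j)+\Xi(y),
\end{equation}
where
$$
\Xi(y)=(2+\log\pi)N+\|y\|^2/A+\log(1+C_0\|y\|^2/N)+o(N)
$$
does not depend on $i$. Note that $\EE\,\Xi(y)\le(3+\log\pi)N+o(N)$.

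\emph{Step 3: combining the inequalities.} Fix $y$. For $0\le d\le D'$ put
$$
u_d=\frac{-\log Q(y)-\Xi(y)-G_{(d,0)}}N,
$$
with the convention $G_{(D',0)}=G$. This sequence is nonincreasing, and $u_0\le\log(1+\|y\|^2/N)$ by \eqref{eq:everyi}. Moreover, \eqref{eq:everyi} implies $s_{(d,j)}\ge(u_{d+1}-\psi_j)_+$. Summing over $j$ yields
$$
u_d-u_{d+1}\ge\frac{\Phi_m(u_{d+1})}N,\qquad\text{where }\ \Phi_m(u)=\sum_{j\le m}(u-\psi_j)_+ .
$$
The function $\Phi_m$ has Lipschitz constant $m+1$. Hence $\int_{u_{d+1}}^{u_d}du/\Phi_m(u)\ge1/(N+m+1)$ whenever $u_{d+1}>0$. If both $u_{D'}>u_*$ and $u_0\le\sqrt m$, it follows that
\begin{equation}\label{eq:contra}
\int_{u_*}^{\sqrt m}\frac{du}{\Phi_m(u)}\ge\frac{\theta N}{N+m+1}.
\end{equation}
Now $\Phi_m=\Phi$ on $[0,\psi_m]$, while $\Phi_m\ge\psi_m$ on $[\psi_m,\psi_m+1]$ and $\Phi_m\ge m$ beyond that. Since $\psi_m\to\infty$, the left side of \eqref{eq:contra} is at most $\int_{u_*}^\infty du/\Phi(u)+o(1)$. So \eqref{eq:contra} is false for large $N$, and for every $y$ we have
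$$
u_{D'}\le u_*+m^{-1/2}\log^2(1+\|y\|^2/N).
$$
The last term has expectation at most $A/\sqrt m$. Finally $-\log Q=G+Nu_{D'}+\Xi$ and $3+\log\pi<5$, which completes the proof.
\end{proof}

We apply the proposition to the output of the periodic channel. By Lemma~\ref{lem:periodic}(i), it suffices to bound $T^{-1}I(x;H_Tx+w)$ for inputs with $\EE\|x\|^2\le\rho T$ that are supported in $0\le k\le(W+2\varepsilon)T$. Put
$$
V=W+2\varepsilon+b,\qquad N=\lfloor(W+2\varepsilon)T\rfloor+D+1,
$$
so that $N/T\to V$ and $H_Tx\in\CC^N$. Let $y\in\CC^N$ be the corresponding part of $H_Tx+w$. The other coordinates are pure noise, and therefore
\begin{equation}\label{eq:Ixy}
I(x;H_Tx+w)=I(x;y)=h(y)-N\log(\pi e)-\EE\,\Gamma[S].
\end{equation}

We have to compare $\widehat\Sigma(y)$ with $\Sigma_x[S]$. For bounded delays this is where the finite bandwidth enters: up to an error below the noise level, $E_\tau x$ is a polynomial in $\tau$ of degree
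$$
n=\lceil2L/\kappa\rceil .
$$
The next lemma transfers polynomial inequalities to these vectors.

\begin{lemma}\label{lem:poly}
Fix a bounded interval. Let $\tau$ be a point and $X$ a measurable subset of this interval, and let $\cD=(\alpha+\alpha'\partial_\tau)^j$ with $|\alpha|,|\alpha'|\le C$. Assume that $|\cD P(\tau)|^2\le K\int_X|P|^2$ for all polynomials $P$ of degree at most $n$. Then
$$
\cD E_\tau x\otimes\cD E_\tau x\le4K\int_XE_sx\otimes E_sx\,ds+R,
$$
where $R\ge0$ and $\tr R\le C\rho^{-2}\big(K+(Cn)^{2j}\big)\|x\|^2$.
\end{lemma}

\begin{proof}
Write $E_sx=x_s+r_s$, where $x_s$ is the Taylor polynomial of degree $n$ in $s$. For complex $s$ within distance one of the interval,
$$
\|r_s\|\le\frac{C^n}{n!}\,\|x\|\le\rho^{-1}\|x\| .
$$
We claim that $\|\partial_\tau^lr_\tau\|\le n^l\rho^{-1}\|x\|$ for all $l\ge0$. For $l\le n$ this is Cauchy's estimate. For $l>n$ the left side equals $\|\partial_\tau^lE_\tau x\|\le C^l\|x\|$, and $(C/n)^n\le\rho^{-1}$. Hence $\|\cD r_\tau\|\le(Cn)^j\rho^{-1}\|x\|$. The hypothesis, applied to $P(s)=\langle x_s,v\rangle$, gives
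$$
|\langle\cD E_\tau x,v\rangle|^2\le4K\int_X|\langle E_sx,v\rangle|^2ds+4K\int_X|\langle r_s,v\rangle|^2ds+2|\langle\cD r_\tau,v\rangle|^2
$$
for every $v$. The last two terms define $R$.
\end{proof}

We use two sets of parameters, each with an enlarged weight $\mu^+$.
\begin{itemize}
\item[(A)] If $S$ vanishes almost everywhere outside a bounded open set $\Omega$, take $\zeta(t)=6t$, $\psi_j=3\kappa j$ and $\eta=L^{-1/2}$. Let $\mu^+$ be the indicator function of
$$
\Omega^+=\Omega+[-\eta,\eta]\times[-\eta,\theta V+\eta].
$$
\item[(B)] In the setting of Theorem~\ref{thm:exp}, take $\zeta(t)=e^{-2\pi it}$ and
$$
\psi_j=\Big(\frac{2j}{aV}\Big)^\gamma+2\log(1+j),\qquad \mu^+(\tau,\nu)=p(\tau)\one_{[-\theta,\,b+\theta V+\theta]}(\nu).
$$
\end{itemize}

\begin{lemma}\label{lem:dom}
In both cases, if $\int_{u_*}^\infty du/\Phi(u)<\theta<1$ and $T$ is large, then
\begin{equation}\label{eq:master}
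I(x;y)\le Nu_*+\EE\big(\Gamma[\mu^+]-\Gamma[S]\big)+CN\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We have $\EE(y\otimes y\,|\,x)=1+\Sigma_x[S]$ on $\CC^N$. Since $\sum_je^{-\psi_j}\|M\|^{2j}\le C$, the identity contributes to $\EE(\widehat\Sigma(y)\,|\,x)$ an operator of norm at most $C$. To treat $\Sigma_x[S]$, write
$$
Y(\tau,d)=(U^dE_\tau x)\otimes(U^dE_\tau x).
$$

In case (A), for $0\le d\le D$,
$$
M^jU^dE_\tau x=U^d\Big(\frac{6d}N+\frac{3iT}{\pi N}\,\partial_\tau\Big)^jE_\tau x .
$$
Let $X=[\tau-\eta,\tau+\eta]$. The inequalities of Bernstein and Nikolskii \cite{BE} state that, for polynomials of degree at most $n$,
$$
|P^{(l)}(\tau)|\le(Cn/\eta)^l\sup_X|P|,\qquad\sup_X|P|^2\le\frac{Cn^2}\eta\int_X|P|^2 .
$$
So Lemma~\ref{lem:poly} applies with $K=K_j=Cn^2\eta^{-1}(Cn/\eta)^{2j}$. Since $(n/\eta)^2=o(L^3)$ and $e^{-\psi_j}=L^{-3j}$, we have $4\sum_je^{-\psi_j}K_j\le L^3$. Therefore
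\begin{equation}\label{eq:domA}
\sum_je^{-\psi_j}M^jY(\tau,d)M^{*j}\le L^3\int_{\tau-\eta}^{\tau+\eta}Y(s,d)\,ds+R,\qquad\tr R\le\rho^{-1}\|x\|^2 .
\end{equation}

In case (B), $M^jY(\tau,d)M^{*j}=Y(\tau+jT/N,d)$. Moreover $T/N\le2/V$, and $p(\tau+s)\ge p(\tau)p(s)$ for $\tau,s\ge0$. Therefore
\begin{equation}\label{eq:domB}
\sum_je^{-\psi_j}M^j\Big(\int Y(\tau,d)\,p(\tau)\,d\tau\Big)M^{*j}\le2\int Y(s,d)\,p(s)\,ds .
\end{equation}

Now put $d=\lfloor\nu T\rfloor$. Integrate \eqref{eq:domA} against $S(\tau,\nu)$, or \eqref{eq:domB} against $q(\nu)$. Then conjugate by $U^{d'}$, sum over $0\le d'<\theta N$ and divide by $N$. For a given $\nu$, each value of $d+d'$ occurs at most once. Hence $Y(s,d+d')\,ds$ receives a total weight of at most $L^3/N$ in case (A), and of at most $Cp(s)/N$ in case (B). For large $T$, all pairs $(s,\nu')$ with $\lfloor\nu'T\rfloor=d+d'$ that occur lie in the set where $\mu^+>0$. Consequently
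$$
\EE\big(\widehat\Sigma(y)\,|\,x\big)\le C\,\Pi+CL^3\,\Sigma_x[\mu^+]+R',\qquad\tr R'\le\rho^{-1}\|x\|^2,
$$
where $R'\ge0$, and $\Pi$ is a projection onto at most $CN$ coordinates that contain the range of $\Sigma_x[\mu^+]$. By the concavity of $\log\det$ and by \eqref{eq:submod},
$$
\EE\log\det\big(1+\widehat\Sigma(y)\big)\le\EE\,\Gamma[\mu^+]+CN\kappa .
$$
Proposition~\ref{prop:pred} with $A=1+C\rho$ and formula \eqref{eq:Ixy} now give \eqref{eq:master}.
\end{proof}

It remains to show that a thin extra layer of scatterers changes $\Gamma$ very little, for every input.

\begin{lemma}\label{lem:layer}
Let $\mu,\mu_0$ be weights and $v\in\RR\times T^{-1}\ZZ$. If $\sum_{i=1}^l\mu_0(\cdot-iv)\le\mu$, then
$$
\Gamma[\mu+\mu_0]\le(1+1/l)\,\Gamma[\mu].
$$
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the value of $\Gamma$ on a sum of $i$ consecutive translates of $\mu_0$ along $v$. By translation invariance it depends only on $i$. By \eqref{eq:submod} the increments $\Gamma_{i+1}-\Gamma_i$ are nonincreasing, and
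$$
\Gamma[\mu+\mu_0]-\Gamma[\mu]\le\Gamma_{l+1}-\Gamma_l\le\Gamma_l/l\le\Gamma[\mu]/l .
$$
This is the assertion.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:exp}]
Let $\mu=\one_\Omega$ in Theorem~\ref{thm:main}, and $\mu=p(\tau)\one_{[0,b]}(\nu)$ in Theorem~\ref{thm:exp}. The operator $\Sigma_x[\mu]$ has rank at most $N$ and trace at most $C\|x\|^2$, and $S\ge c\mu$. Hence
\begin{equation}\label{eq:size}
\EE\,\Gamma[\mu]\le N(L+C),\qquad\Gamma[S]\ge\Gamma[\mu]-CN .
\end{equation}

For Theorem~\ref{thm:main} we use (A). Then $\Phi(u)\ge u^2/(6\kappa)$, so we may take
\begin{equation}\label{eq:theta}
\theta=\frac52\sqrt{\frac{b\kappa}{VL}},\qquad u_*=\frac52\sqrt{\frac{V\kappa L}b}\, .
\end{equation}
Indeed, $6\kappa/u_*=\frac{24}{25}\theta$. Note that $\eta=o(\theta)$.

Cover $\partial\Omega$ by finitely many Lipschitz graphs, each with a margin inside its chart. The set $\Omega^+\setminus\Omega$ is covered by strips of thickness $C\theta$ along these graphs. For each strip let $v$ be the vector of length $2C\theta$ in the inward direction of the chart, rounded to $\RR\times T^{-1}\ZZ$. For large $T$, the first $\lfloor c/\theta\rfloor$ translates of the strip by multiples of $v$ are disjoint subsets of $\Omega$. Applying Lemma~\ref{lem:layer} once for each strip, we get $\Gamma[\mu^+]\le(1+C\theta)\Gamma[\mu]$. By \eqref{eq:master} and \eqref{eq:size},
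$$
I(x;y)\le CN(u_*+\theta L+\kappa)\le CT\sqrt{\kappa L}.
$$

If $\Omega=(0,a)\times(0,b)$, we first add the strip of thickness $\theta V+\eta$ above the rectangle, and then three strips of thickness $\eta$. This gives
\begin{equation}\label{eq:rect}
\Gamma[\mu^+]\le\Big(1+(1+o(1))\frac{\theta V}b\Big)\Gamma[\one_\Omega].
\end{equation}
Hence $I(x;y)\le(5+o(1))N\sqrt{V\kappa L/b}$. Since $N/T\to V$ and $\varepsilon$ is arbitrary, we obtain the constant $5(W+b)$.

For Theorem~\ref{thm:exp} we use (B). Here $\psi_j\le Cj^\gamma$, so $\Phi(u)\ge cu^{1+1/\gamma}$, and we may take $u_*=C\theta^{-\gamma}$. Two applications of Lemma~\ref{lem:layer} in the Doppler direction give $\Gamma[\mu^+]\le(1+C\theta)\Gamma[\mu]$. Thus $I(x;y)\le CT(\theta^{-\gamma}+\theta L+\kappa)$, and we choose $\theta=L^{-1/(1+\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Use (A) and \eqref{eq:theta} with $\Omega=(0,a)\times(0,b)$. The estimates \eqref{eq:master} and \eqref{eq:rect} and the first estimate in \eqref{eq:size} need no lower bound on $S$. It therefore suffices to show, for each fixed $\sigma>0$, that
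\begin{equation}\label{eq:goal}
\EE\big(\Gamma[\one_\Omega]-\Gamma[S]\big)\le(2\sigma+o(1))NL .
\end{equation}

For $\vartheta>0$ let $X_\nu=\{\tau:S(\tau,\nu)\ge\vartheta\}$. Choose $\vartheta$ so small that the set of $\nu\in[0,b]$ with $|X_\nu|<\vartheta$ has measure at most $\sigma b/3$. For $0\le d<D$ we call $(0,a)\times[d/T,(d+1)/T)$ a \emph{row}. A row is \emph{bad} if this exceptional set fills more than half of its Doppler interval, and \emph{good} otherwise. There are at most $\sigma D$ bad rows. Let $\Omega'$ be the union of the good rows.

If $|X_\nu|\ge\vartheta$, the Remez inequality \cite{BE} gives $\sup_{[0,a]}|P|^2\le C_\vartheta^n\int_{X_\nu}|P|^2$ for polynomials of degree at most $n$. Apply Lemma~\ref{lem:poly} with $j=0$, and average over these $\nu$ in each good row. After increasing $C_\vartheta$ we obtain
$$
\Sigma_x[\one_{\Omega'}]\le C_\vartheta^n\,\Sigma_x[S]+R,\qquad\tr R\le C_\vartheta^n\rho^{-2}\|x\|^2 .
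$$
Since $n=o(L)$, it follows that $\EE(\Gamma[\one_{\Omega'}]-\Gamma[S])\le o(1)NL$.

To restore the bad rows, let $\Gamma_l$ be the value of $\Gamma$ on $l$ consecutive rows. The increments $\Delta_l=\Gamma_{l+1}-\Gamma_l$ are nonnegative and nonincreasing. Choose $d_0\in\{0,\dots,D-1\}$ uniformly at random, and add the rows in the order
$$
d_0,\ d_0+1,\ \dots,\ D-1,\ d_0-1,\ d_0-2,\ \dots,\ 0 .
$$
Row $d$ contributes $\Delta_{d-d_0}$ if $d\ge d_0$, and $\Delta_{D-1-d}$ otherwise. Its mean contribution is
$$
\frac1D\sum_{l\le d}\Delta_l+\frac{D-1-d}D\,\Delta_{D-1-d}\le\frac{2\Gamma_D}D .
$$
By \eqref{eq:submod}, skipping the bad rows does not decrease the contributions of the good ones. Hence $\Gamma[\one_{\Omega'}]\ge(1-2\sigma)\Gamma_D$. Finally, $\Gamma[\one_\Omega]\le\Gamma_{D+1}\le(1+1/D)\Gamma_D$ and $\EE\,\Gamma_D\le N(L+C)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Lower Bounds}
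\label{sec:lower}

In this section $S$ satisfies the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:exp}. In the first case we put $q(\nu)=\int S(\tau,\nu)\,d\tau$. In both cases $q_d$ denotes the integral of $q$ over $[d/T,(d+1)/T)$.

We need two properties of $S$. First, there are enough scatterers near the largest Doppler shift. For all large $\lambda$ there are intervals $I_\lambda$ and $I'_\lambda$ of length $c/\lambda$ such that
\begin{equation}\label{eq:square}
I'_\lambda\subseteq[b-1/\lambda,b]\qquad\text{and}\qquad S\ge c\ \text{ on }I_\lambda\times I'_\lambda .
\end{equation}
This is clear in Theorem~\ref{thm:exp}. In Theorem~\ref{thm:main} it follows from the interior cone condition at a boundary point with $\nu=b$.

Second, the delays act on a bandlimited signal through few parameters. Let $\xi$ be supported in $0\le k\le WT$, and put
$$
R_d(\xi)=\int E_\tau\xi\otimes E_\tau\xi\;S_d(\tau)\,d\tau .
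$$
By Taylor's formula, the distance from $E_\tau\xi$ to the span of the $i$ sequences $(k^r\xi_k)_k$, $0\le r<i$, is at most $\min\{1,(2\pi W|\tau|)^i/i!\}\,\|\xi\|$. So the eigenvalues of $R_d(\xi)$, apart from the $i$ largest, have sum at most $\epsilon_iq_d\|\xi\|^2$, where
\begin{equation}\label{eq:eps}
\epsilon_i=\Big(\frac{C^i}{i!}\Big)^2\ \text{ in Theorem~\ref{thm:main}},\qquad
\epsilon_i=Ce^{-ci^\gamma}\ \text{ in Theorem~\ref{thm:exp}}.
\end{equation}
For the second bound, split the integral at $\tau=ci$ with a small constant $c$.

\begin{proposition}\label{prop:lower}
Fix an integer $l\ge1$ and $\delta>0$ with $l\delta+(l-1)b<W$, and let $\lambda=(L-L^{2/3})/\delta$. For large $\rho$, all $2\le u\le L^{3/5}$ and all integers $j\ge1$,
\begin{equation}\label{eq:lower}
\cC(\rho)\ge l\delta u-\frac u\lambda\Big(\sum_{i=0}^{j-1}\log(1+C\lambda e^u\epsilon_i)+C\lambda e^u\epsilon_j\Big)-C\kappa .
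\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:periodic}(ii) we may work with the periodic channel. Let $n_0=\lfloor\delta T\rfloor$ and $D_1=\lfloor uT/\lambda\rfloor$. For large $\rho$ we have $D_1\le\min(D,n_0)$.

\emph{Step 1: the signal.} The input consists of $l$ groups of $n_0$ frequencies, separated by $D$ zeros. With independent standard Gaussian variables $\xi_{s(n_0+D)+k}$, set
$$
x_{s(n_0+D)+k}=\sqrt{P_k}\;\xi_{s(n_0+D)+k},\qquad P_k=\frac\rho{2W}\,e^{-\lambda k/T},\qquad0\le s<l,\quad0\le k<n_0 .
$$
All other entries of $x$ and $\xi$ are zero. Then $\EE\|x\|^2\le\rho T/2$, and $x$ fits into a band that is strictly narrower than $W$.

The receiver keeps the outputs with indices $s(n_0+D)+D+k$ for $-D_1\le k<n_0$, and divides each of them by $\sqrt{P_k}$. Because of the gaps, such an output involves only the $s$-th group. The signal part of the result is $\widetilde H\xi$, where $\widetilde H$ is the restriction of
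$$
\sum_{d=0}^De^{-\lambda(D-d)/(2T)}\,U^d\int E_\tau\sqrt{S_d(\tau)}\;dB_d(\tau)
$$
to the chosen inputs and outputs. The tilt of the spectrum has thus become a weight on the Doppler shifts.

The noise variances are now $1/P_k\le2We^{-L^{2/3}}\le e^{-u}$. The receiver adds independent noise to make them all equal to $e^{-u}$. By \eqref{eq:chain}, and since conditioning on $\widetilde H$ does not increase $J$,
\begin{equation}\label{eq:two}
I(x;H_Tx+w)\ge\EE\log\det(1+e^u\widetilde H^*\widetilde H)-J\big(e^{u/2}\widetilde H\xi\,|\,\xi\big).
\end{equation}
This is the usual splitting into the rate for a known channel and the cost of learning it; compare \cite{DSBS}.

\emph{Step 2: the rate for a known channel.} Let $\varphi_k=\int_{I_\lambda}e^{-2\pi i\tau k/T}d\tau$. Then $|\varphi_k|\ge c/\lambda$ for $0\le k\le WT$. There are at least $cT/\lambda$ indices $d$ with $[d/T,(d+1)/T)\subseteq I'_\lambda$, and they satisfy $D-d\le T/\lambda$. For each of them, \eqref{eq:square} and the Cauchy-Schwarz inequality show that the diagonal of $\int E_\tau\sqrt{S_d}\,dB_d$ has covariance at least $(c/T)\,\varphi\otimes\varphi$. In law it is therefore the sum of $\sqrt{c/T}\,g_d\varphi$, with $g_d$ standard Gaussian, and an independent Gaussian vector.

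Collecting the terms with $g_d$, we write $\widetilde H=H_0+H_1$ with independent Gaussian summands. By the Cauchy-Binet formula, the function
$$
z\mapsto\log\det\big(1+e^u(H_0+zH_1)^*(H_0+zH_1)\big)
$$
is the logarithm of a sum of squared moduli of polynomials, so it is subharmonic. The law of $H_1$ is invariant under multiplication by unimodular constants. Hence replacing $\widetilde H$ by $H_0$ does not increase the first term in \eqref{eq:two}.

On each group, $H_0$ multiplies by $\varphi$ and then convolves with a Gaussian filter of length at most $D_1+1$. All outputs of this convolution are kept. Folding them modulo $n_0$ is a linear map of norm at most $\sqrt2$, and it turns the convolution into a circulant matrix. Each eigenvalue of this matrix is a Gaussian variable of variance at least $c/\lambda$. It follows that
\begin{equation}\label{eq:first}
\EE\log\det(1+e^u\widetilde H^*\widetilde H)\ge ln_0(u-C\kappa).
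\end{equation}

\emph{Step 3: the cost of learning the channel.} Given $\xi$, the vector $\widetilde H\xi$ is Gaussian. Its covariance is a compression of $\sum_de^{-\lambda(D-d)/T}U^dR_d(\xi)U^{-d}$. By \eqref{eq:submod},
$$
J\big(e^{u/2}\widetilde H\xi\,|\,\xi\big)\le\sum_{d=0}^D\EE\log\det\big(1+e^{u-\lambda(D-d)/T}R_d(\xi)\big).
$$
If $D-d>D_1$, the exponent is negative. These terms contribute at most $\sum_d\EE\tr R_d(\xi)=\EE\|\xi\|^2\le WT$. In each of the remaining $D_1+1$ terms we use
$$
\log\det(1+e^uR_d(\xi))\le\sum_{i=0}^{j-1}\log\big(1+e^u\epsilon_iq_d\|\xi\|^2\big)+e^u\epsilon_jq_d\|\xi\|^2 .
$$
The right side is a concave increasing function of $q_d\|\xi\|^2$. The mean of this quantity over $\xi$ and over these $d$ is at most $CT/(D_1+1)\le C\lambda$. We apply Jensen's inequality and insert the result, together with \eqref{eq:first}, into \eqref{eq:two}. Dividing by $T$ and letting $T\to\infty$ gives \eqref{eq:lower}.
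\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:exp}]
For Theorem~\ref{thm:main}, take
$$
u=\sqrt{2l\kappa L/3},\qquad j=\lceil2u/\kappa\rceil .
$$
For $u/\kappa^2\le i\le j$ we have $\log i=(\frac12+o(1))\kappa$, so \eqref{eq:eps} gives $\log\epsilon_i=-(1+o(1))\kappa i$. In particular $\lambda e^u\epsilon_j\to0$. The terms with $i<u/\kappa^2$ contribute $O(u^2/\kappa^2)$ to the sum in \eqref{eq:lower}. The whole sum is therefore at most
$$
\sum_{i\ge0}\big(u-(1-o(1))\kappa i\big)_++O\Big(j\kappa+\frac{u^2}{\kappa^2}\Big)=(1+o(1))\frac{u^2}{2\kappa}.
$$
Consequently
$$
\cC(\rho)\ge l\delta u-(1+o(1))\frac{\delta u^3}{2\kappa L}=\Big(\frac23+o(1)\Big)\,l\delta\,\sqrt{\frac{2l\kappa L}3}\, .
$$
Choose $l=1+\lfloor W/(3b)\rfloor$. Then $4l\ge1+W/b$, and every $\delta$ with $l\delta<2W/3$ is allowed. Hence
$$
\liminf_{\rho\to\infty}\frac{\cC(\rho)}{\sqrt{(1+W/b)\kappa L}}\ge\frac29\sqrt{\frac23}\;W>\frac W6 .
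$$

For Theorem~\ref{thm:exp}, take $l=1$, $\delta=W/2$ and $u=c_1L^{\gamma/(1+\gamma)}$. By \eqref{eq:eps} there is a $j\le Cu^{1/\gamma}$ with $\epsilon_j\le e^{-2u}$. The second term in \eqref{eq:lower} is then at most $Cu^{2+1/\gamma}/L=Cc_1^{1+1/\gamma}u$ in absolute value. For small $c_1$ this is less than $\delta u/2$, and so $\cC(\rho)\ge cL^{\gamma/(1+\gamma)}$.
\end{proof}

The lower bounds hold for all large $T$, so the theorems remain true if the upper limit in \eqref{eq:cap} is replaced by a lower limit. We have not determined whether the quotient in Theorem~\ref{thm:main} converges.

The results are asymptotic in $\rho$. For a rectangle, the leading term of our upper bound falls below $W\log\rho$ only when $\log\rho/\log\log\rho$ exceeds a multiple of $W/b$, and this ratio is very large in radio systems. The theorems are thus compatible with the bounds of \cite{DMB} at practical signal levels, and with the view of \cite{GP} that the diagonal approximation is numerically useful. They show, however, that at a fixed bandwidth the off-diagonal entries of the channel matrix eventually change the order of growth of the capacity.

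\end{document}
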